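# Saddle-point structure of multifinger Saffman–Taylor states: dynamical solvability for wide fingers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Dynamical Solvability Scenario asserts that surface tension turns the degenerate multifinger fixed points of Hele-Shaw flow into saddle points. We prove its local content for fingers that nearly fill the channel, using the full linearized free-boundary problem. For two equal fingers, the competition sector has exactly one unstable eigenvalue, and the rest of its spectrum lies at a positive distance to the left of the imaginary axis. For $n$ equal fingers and arbitrary perturbations, the only zero modes are translations. Any large fixed half-disc of the right half-plane contains exactly $n-1$ further eigenvalues, all real and positive. The limit of small surface tension per finger is not treated.

## I. Introduction

Finger competition is the process by which an array of viscous fingers coarsens into the single finger of Saffman and Taylor [2]. Pauné, Magdaleno and Casademunt [1], building on Ref. [3], examined it in phase space. They showed that the exact solutions without surface tension fail to describe it, because their multifinger fixed points form continua and are not hyperbolic. They then proposed a Dynamical Solvability Scenario (DSS): surface tension removes the marginal directions, and perturbations that break the periodicity of the array become unstable.

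The evidence for this proposal is formal or numerical. Kessler and Levine found a modulational instability of finger arrays [4]. Asymptotic theory predicts a discrete set of steady two-finger states [5], and computations show that surface tension can change the outcome of competition [6]. The linear stability of one finger has been studied numerically and asymptotically [7,8]. The rigorous work we know concerns the existence of one finger [9,10]. We know of no proof, at any positive surface tension, that a multifinger state has an unstable eigenvalue or has lost its marginal directions.

Here we prove both statements, for every number of fingers, when the relative width $\lambda$ is close to one. In this regime each finger is close to an elastica, and neighbouring fingers are separated by thin films. This description is known from matched asymptotics [11]. We combine it with two standard tools: an indefinite Lyapunov form [12] and a rescaling argument in weighted norms.

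Section II states the results, and Sec. III constructs the fingers. Section IV treats two-finger competition and Sec. V the general case. In Sec. VI we compare with zero surface tension, and Sec. VII contains the conclusions.

## II. Formulation of the problem and main results

### A. Steady arrays

The velocity potential $\varphi$ is harmonic in the viscous fluid. The interface moves with velocity $\partial_\nu\varphi$, where the normal $\nu$ points into that fluid. We choose units in which the fingers have speed one and $\varphi$ equals the curvature $\kappa$ on the interface.

Consider identical symmetric convex fingers moving towards $x=+\infty$, with axes $y\in2W\mathbb Z$ and one tip at the origin. Let $s$ be arclength from that tip, positive on the upper side $\Gamma$. Write
$$\nu=(\sin\alpha,\cos\alpha),\qquad \kappa=-\alpha_s .$$
Along $\Gamma$, $\alpha$ decreases from $\pi/2$ to $0$. The distance $h=W-y$ to the midline $y=W$ decreases to a limit $\varepsilon>0$, so $\lambda=1-\varepsilon/W$.

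Let $\Omega$ be the fluid part of the strip $0<y<W$. The stream function $\Psi$ in the moving frame is bounded and harmonic in $\Omega$. It equals $0$ on the midline and $\varepsilon$ on $\Gamma$ and the axis. Put $v=|\nabla\Psi|$ on $\Gamma$, and extend $v$ as an odd function of $s$. Since $\varphi_s=v-\cos\alpha$, the array is steady exactly when
$$\kappa_s=v-\cos\alpha. \tag{1}$$
The $n$-equal-finger state is this array in a periodic channel of width $2nW$.

### B. Linearized dynamics

A normal displacement $\eta$ produces a bounded harmonic perturbation $p$ of the potential. On the interface,
$$p=H\eta:=-\eta_{ss}-P\eta,\qquad P=\kappa^2+\sin\alpha,\qquad \eta_t+(v\eta)_s=\partial_\nu p. \tag{2}$$
Perturbations split into Bloch sectors $q\in(2\pi/n)\mathbb Z$, in which the $k$th finger is displaced by $e^{ikq}\eta(s)$. Writing $\partial_\nu p=-\Lambda_qp$, we obtain the generator
$$\mathcal A_q\eta=-(v\eta)_s-\Lambda_qH\eta .$$

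We consider $\mathcal A_q$ on the space of functions with $e^{\mu x(s)}\eta\in H^1(\mathbb R)$, where $\mu>0$ is small, depending on $\varepsilon$ and $n$. This space contains the perturbations that change the width or position of a film all the way to $x=-\infty$. These include the marginal directions of Ref. [1].

Equation (1) gives
$$H\sin\alpha=-1+v\cos\alpha,\qquad H\cos\alpha=-v\sin\alpha. \tag{3}$$
The translations $\sin\alpha$ and $\cos\alpha$ lie in the kernel of $\mathcal A_0$.

For $s>0$ define
$$a=\tfrac12\big(\eta(s)+e^{iq}\eta(-s)\big),\qquad b=\tfrac12\big(\eta(s)-e^{iq}\eta(-s)\big).$$
Thus $a$ changes the thickness of a film and $b$ moves it sideways. Let $p^a$ and $p^b$ be the parts of $p$ that are even and odd about the midline. The pairs $(a,p^a)$ and $(b,p^b)$ each satisfy (2) on $\Gamma$.

The *competition sector* consists of $q=\pi$ and even $\eta$, so that $a=0$ and $b=\eta$. It describes one finger advancing while its neighbours fall back, which is the two-finger mode studied in Ref. [1].

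### C. Results

Put $\ell=\varepsilon^{1/3}$ and $\rho=(\alpha+\ell^2)^{1/2}$. Fix a large constant $K$. We call a steady finger *wide* if
$$K^{-1}\le \kappa\rho/\alpha\le K\quad\text{on }\Gamma. \tag{4}$$
We show in Sec. III that wide fingers exist for every small $\varepsilon$, and that
$$W\to W_0=2^{-1/2}\int_0^{\pi/2}\sqrt{\sin\alpha}\,d\alpha\approx0.847\qquad(\varepsilon\to0).$$
In particular $\lambda\to1$. The theorems hold for every wide finger.

**Theorem 1.** *For small $\varepsilon$ there is $c_\varepsilon>0$ such that the spectrum of the competition sector in $\operatorname{Re}\sigma\ge-c_\varepsilon$ is a single eigenvalue $\sigma_*$. It is real, positive and algebraically simple, and*
$$\liminf_{\varepsilon\to0}\sigma_*\ge\frac{W_0}{\sqrt2\,W_0-1+W_0^2/\sqrt3}>1.38 .$$

**Theorem 2.** *There is $R_0$ such that the following holds for $n\ge1$, $R\ge R_0$ and $\varepsilon<\varepsilon_0(n,R)$. In the half-disc $\operatorname{Re}\sigma\ge0$, $|\sigma|\le R$, the linearization at the $n$-equal-finger state has exactly this spectrum:*

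1. *For $q=0$, the eigenvalue $0$. It is semisimple, and its eigenspace consists of the two translations.*
2. *For each of the other $n-1$ Bloch sectors, one real, positive, algebraically simple eigenvalue.*

Reference [1] calls a fixed point hyperbolic when zero is not an eigenvalue. In that sense the $n$-equal-finger state is hyperbolic modulo translations.

Below, constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $K$, and in Sec. V on $n$ and $R$. They never depend on $\varepsilon$.

## III. The wide fingers

### A. Flow in the film

Let $\mathcal K$ be the set of continuous functions $\kappa(\alpha)$ on $(0,\pi/2]$ that satisfy (4). Each defines a convex finger, not necessarily steady, through
$$ds=-\frac{d\alpha}{\kappa},\qquad h=\varepsilon+\int_0^\alpha\frac{\sin\alpha'}{\kappa}\,d\alpha',\qquad W=h|_{\alpha=\pi/2}.$$
Integration gives
$$h-\varepsilon\asymp\alpha\rho,\qquad h\asymp\rho^3,\qquad g:=1-\varepsilon/h\asymp\alpha/\rho^2 . \tag{5}$$
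More precisely, $g\rho^2/\alpha$ lies in $[c/K,CK]$ with absolute constants $c$ and $C$.

Let $s_\varepsilon$, with abscissa $x_\varepsilon$, be the point where $\alpha=\ell^2$. Then
$$s_\varepsilon\lesssim1,\qquad \rho\asymp\ell+(s_\varepsilon-s)_+,\qquad \alpha\le\ell^2e^{-c(s-s_\varepsilon)/\ell}\ \ (s\ge s_\varepsilon). \tag{6}$$
For small $\alpha$ we regard $h$ as a function of $x$, with $h'\asymp\alpha$ and $h''\asymp\alpha/\rho$. Put $Y=W-y$. Fix a small $\alpha_1>0$, and let $x_1>x_2$ be the abscissae where $\alpha=\alpha_1$ and $\alpha=\alpha_1/2$.

**Lemma 1.** *Let $m(x)>0$ satisfy $|m'|\lesssim m/\rho$ and $|m''|\lesssim m/\rho^2$, and let $\alpha_1$ be small in terms of these bounds. Suppose that $u$ is bounded in $\Omega\cap\{x\le x_1\}$ and vanishes on $\Gamma$ and the midline. Suppose also that $|\Delta u|\lesssim m/h^2$, and that $|u|\lesssim m$ at $x=x_1$. Then*
$$|u|+h|\nabla u|\lesssim m\qquad(x\le x_2).$$

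*Proof.* The function $m\cos(Y/h)$ has second $x$-derivative $O(m/\rho^2)$. Since $h/\rho\asymp\rho^2$ is small, its Laplacian is at most $-m/(4h^2)$. The maximum principle in a half-strip gives $|u|\lesssim m$. On discs of radius comparable to $h$, the weight varies by a bounded factor and the rescaled boundary is uniformly $C^{1,1}$. The boundary gradient estimate [13] completes the proof. ∎

Apply the lemma to $u=\Psi/\varepsilon-Y/h$ with $m=h-\varepsilon$. This is allowed because $|\Delta u|\lesssim\alpha/\rho^4\lesssim m/h^2$. We obtain
$$v=\varepsilon/h+O(\varepsilon g). \tag{7}$$
For $\alpha\ge\alpha_1/2$, (7) says only that $v=O(\varepsilon)$. That follows from the gradient estimate for $\varepsilon-\Psi$, reflected oddly across the axis.

### B. Existence

We give a construction because the spectral analysis needs the two-sided bound (4). Define
$$(\mathcal T\kappa)(\alpha)^2=2\int_0^\alpha(\cos\alpha'-v)\,d\alpha' .$$
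By (7), the integrand is $g-(1-\cos\alpha')+O(\varepsilon g)$. For $\varepsilon$ small in terms of $K$, this has three consequences.

- The integrand is at most $2g$, so $(\mathcal T\kappa)^2\le CK\alpha^2/\rho^2$.
- For $\alpha$ below some $\alpha_2(K)$ it is at least $g/2$, so $(\mathcal T\kappa)^2\ge c\alpha^2/(K\rho^2)$.
- For $\alpha\ge\alpha_2$, the bound $\int v\,d\alpha\lesssim\ell^2$ gives $(\mathcal T\kappa)^2\ge\sin\alpha\ge c\alpha^2/\rho^2$.

Here $c$ and $C$ are absolute. Hence $\mathcal T\mathcal K\subset\mathcal K$ for large $K$.

Give $\mathcal K$ the topology of locally uniform convergence. The image of $\mathcal T$ is relatively compact, since its elements are uniformly locally Lipschitz. If curvatures converge in $\mathcal K$, the curves converge by dominated convergence. Uniqueness for the bounded Dirichlet problem and boundary $C^{1,1/2}$ estimates then give convergence of $v$. Thus $\mathcal T$ is continuous.

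The Schauder–Tychonoff theorem gives a fixed point. It solves (1), and it is smooth by elliptic bootstrapping.

### C. Estimates and the limit shape

For a wide finger, (1) and (7) give $h'''=O(g)$. Schauder estimates at scale $h$ then give $h^2|D^2u|\lesssim h-\varepsilon$ for the function $u$ above. Differentiating $v=\varepsilon/(h\cos\alpha)-\varepsilon\partial_\nu u$ gives the first formula below. One more bootstrap step, using $\kappa_{ss}=v_s-\kappa\sin\alpha$, gives the second:
$$v_s=\frac{\varepsilon\alpha}{h^2}\big(1+O(\rho)\big),\qquad |v_{ss}|\lesssim\frac{\varepsilon\alpha}{h^3}. \tag{8}$$
Where $\rho$ is bounded below, $v$ and all its derivatives are $O(\varepsilon)$. So $v_s>0$ where $\rho$ is small, and $v_s\ge-C\varepsilon$ elsewhere.

Using $P\lesssim\alpha$, $ds\asymp\rho\,|d\alpha|/\alpha$ and (6), we get, for each $k$,
$$hv^2\lesssim\varepsilon,\qquad \int_0^\infty(1+s)^kP\,ds\lesssim1,\qquad \int_0^\infty(1+s)^k(hv_s^2+v\alpha)\,ds\lesssim\ell^2 . \tag{9}$$

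Integrating (1) gives $\kappa^2=2\sin\alpha+O(\ell^2)$. Hence $\Gamma$ converges to the elastica $\kappa_0^2=2\sin\alpha_0$. This curve has finite length $L$ and width $W_0$, and it meets the midline tangentially at $s=L$. Convergence is smooth on compact subsets of $[0,L)$. With $P_0=3\sin\alpha_0$ on $[0,L]$ and $P_0=0$ beyond,
$$\int_0^\infty(1+s)^k|P-P_0|\,ds\to0. \tag{10}$$

Define
$$E(b)=\int_0^\infty(|b_s|^2-P|b|^2),\qquad E_0(b)=\int_0^L(|b_s|^2-P_0|b|^2),$$
$$\|b\|_*^2=|b(0)|^2+\int_0^\infty|b_s|^2 .$$
Let $H_0=-\partial_s^2-P_0$. By (3), $\cos\alpha_0$ is a positive solution of $H_0b=0$ with $b(0)=b_s(L)=0$. It follows that:

**(E1)** $E_0\ge0$ when $b(0)=0$, with equality only for multiples of $\cos\alpha_0$.

By strict Sturm interlacing, the Neumann problem for $H_0$ has one negative eigenvalue and no zero eigenvalue. The function $\sin\alpha_0$ satisfies the Neumann conditions and $H_0\sin\alpha_0=-1$. Thus $E_0(\sin\alpha_0)<0$, and the $E_0$-orthogonal complement of $\sin\alpha_0$ consists of the functions of mean zero. Therefore:

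**(E2)** $E_0$ is positive definite on functions of mean zero.

Choose $j\ge0$ in $C_c^\infty(0,L)$, close in $L^2$ to the first Neumann eigenfunction. Then $E_0(b)+C|\int jb|^2$ is coercive on $H^1(0,L)$. By (10):

**(E3)** $E(b)+C|\int jb|^2\ge c\|b\|_*^2$ for small $\varepsilon$.

## IV. Two-finger competition

### A. Spectral preliminaries

**Lemma 2.** *Fix $\varepsilon$. Let $q=0$, or let $q$ range over a compact subset of $(0,2\pi)$. For small $\mu$ the following hold.*

(a) *The spectrum of $\mathcal A_q$ in $\operatorname{Re}\sigma\ge-\mu/2$ consists of finitely many eigenvalues of finite multiplicity. For $q\ne0$, $\mathcal A_q$ depends continuously on $q$.*

(b) *Suppose $\operatorname{Re}\sigma\ge0$ and $(\sigma-\mathcal A_q)\eta$ is zero or, if $q=0$, a translation. Then $\eta$ is smooth, and along the films $p$ tends to zero and $\eta_s$ to a constant, exponentially. The constant vanishes unless $\sigma=0$ and the right side has a $\cos\alpha$ component.*

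(c) *Generalized eigenfunctions with $\operatorname{Re}\sigma>0$ decay exponentially.*

*Proof.* The operator $\Lambda_q(1-\partial_s^2)$ is self-adjoint and nonnegative in $H^1$, with domain $H^4$. The other terms of $\mathcal A_q$ are of first order, and conjugation by the weight adds a term of relative size $O(\mu)$. So $\mathcal A_q$ is sectorial. Continuity in $q$, as a map from $H^4$ to $H^1$, follows on writing $p$ as $e^{iqy/2W}$ times a periodic function.

The resolvent equation is an elliptic boundary problem for $(p,\eta)$ on a domain with cylindrical ends, and its coefficients converge exponentially. We use two facts about such problems [14, Ch. 5]. They are Fredholm when the limiting symbol has no zero on the line fixed by the weight. When that line is shifted, a solution splits into the exponential-polynomial terms belonging to the zeros crossed and a remainder with the new decay.

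In a flat film, the symbols of $a$ and $b$ on $e^{i\omega s}$ are
$$\sigma+i\omega+\omega^3\tanh\varepsilon\omega,\qquad \sigma+i\omega+\omega^3\coth\varepsilon\omega .$$
For $\omega=\omega_1-i\omega_2$ with $0\le\omega_2\le\mu$, their real parts are at least
$$\operatorname{Re}\sigma+\omega_2+c(\varepsilon)\min(\omega_1^4,1)-C(\varepsilon)\omega_2^2 .$$
There is thus no zero on $\omega_2=\mu$ when $\operatorname{Re}\sigma>-3\mu/4$. Together with sectoriality, this proves (a). When $\operatorname{Re}\sigma\ge0$, the only zero in the strip is the simple zero $\omega=0$ at $\sigma=0$. This proves (b) and (c). ∎

### B. The transport term

Write $\mathcal D(\chi)=\int_\Omega|\nabla\chi|^2$. If $\chi$ vanishes on the midline, then
$$\int_\Gamma|\chi|^2h^{-1}\,ds\lesssim\mathcal D(\chi). \tag{11}$$
This follows by integrating along vertical segments, and from the usual trace inequality near the tip. Define the dual norm
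$$\|\zeta\|_-=\sup_\chi\Big|\int_\Gamma\zeta\bar\chi\Big|\,\mathcal D(\chi)^{-1/2},$$
with the supremum over such $\chi$. By (11) and (9),
$$\|(vb)_s\|_-^2\lesssim\int h|(vb)_s|^2\lesssim\ell^2\|b\|_*^2 . \tag{12}$$

**Lemma 3.** *Let $b$ be smooth, with $b_s\to\beta$ exponentially. Let $\chi$ vanish on the midline and equal $Hb$ on $\Gamma$. Put*
$$M=|b(0)|+|b_s(0)|+\mathcal D(\chi)^{1/2},\qquad G=\int(v_s)_+|b_s|^2,\qquad T=\int(vb)_s\bar\chi .$$
*Then*
$$|b|+|b_s|\lesssim M(1+s)^2, \tag{13}$$
$$\operatorname{Re}T\ge\tfrac12G-\tfrac12|\beta|^2-C\ell M^2, \tag{14}$$
$$|b(0)|\lesssim G^{1/2}+\mathcal D(\chi)^{1/2}+\ell M . \tag{15}$$

*Proof.* By (11), $\int_0^s|\chi|\lesssim\sqrt s\,M$. Gronwall's inequality for $b_{ss}=-Pb-\chi$, with (9), gives (13).

Since $v(0)=0$ and $v(\infty)=1$, integration by parts gives
$$\operatorname{Re}T=\tfrac12\int v_s|b_s|^2-\tfrac12|\beta|^2+\operatorname{Re}\int\big(v_sb\bar\chi-vPb_s\bar b\big).$$
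The last integral is $O(\ell M^2)$ by (9), (11) and (13). The negative part of $v_s$ contributes $O(\varepsilon M^2)$. This proves (14).

By (3), the Wronskian of $b$ and $\cos\alpha$ satisfies
$$\kappa(0)b(0)=\big(b\kappa\sin\alpha-b_s\cos\alpha\big)(s)-\int_0^s(\chi\cos\alpha+bv\sin\alpha). \tag{16}$$
On the interval $\ell^2\le\alpha\le2\ell^2$, (8) gives $\int v_s\,ds\asymp1$. So this interval contains a point where $|b_s|^2\lesssim G$. Evaluating (16) there gives (15). ∎

### C. Proof of Theorem 1

*At most one unstable direction.* In the competition sector $b=\eta$, $\eta_s(0)=0$, and $p$ vanishes on the midline. By (15), $M^2\lesssim G+\mathcal D(p)$ for small $\varepsilon$. Then (14) gives
$$-\operatorname{Re}\int_0^\infty\mathcal A_\pi\eta\;\overline{H\eta}=\mathcal D(p)+\operatorname{Re}T\ge c\big(\mathcal D(p)+G\big)\ge c'M^2 . \tag{17}$$
This is positive unless $\eta=0$, by (13).

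For an eigenfunction with $\operatorname{Re}\sigma\ge0$, the left side equals $-(\operatorname{Re}\sigma)E(\eta)$. Hence there is no imaginary eigenvalue, and in particular no zero eigenvalue.

Now let $\eta\ne0$ be a sum of generalized eigenfunctions with $\operatorname{Re}\sigma>0$. Its orbit tends to zero as $t\to-\infty$, and $E$ strictly decreases along it by (17). So $E(\eta)<0$. By (E3), a space on which $E$ is negative has dimension at most one. Lemma 2(a) then gives the spectral gap.

*Existence of the unstable eigenvalue.* In this sector $\|\zeta\|_-^2=\langle\zeta,\Lambda_\pi^{-1}\zeta\rangle$, which is a Hilbert norm on the even functions in $H^{-1/2}$. In that space, $S=\Lambda_\pi H$ is the self-adjoint operator associated with the closed form $E$ on $H^1$. Extending $j$ into $\Omega$ shows that $|\int j\zeta|\lesssim\|\zeta\|_-$. By (E3), $S$ is uniformly bounded below, and its negative spectrum is at most one simple eigenvalue $-\sigma_1$.

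We use $\sin\alpha$ as a trial function. By (3) and (9), $E(\sin\alpha)\to-W_0$. To bound its norm, take
$$Z=\min(y,W-\varepsilon)\,e^{-\sqrt3\,x_+/W}.$$
This function equals $y$ on $\Gamma$ and vanishes on the axis. By Stokes' theorem, $\int_\Gamma\bar\chi\sin\alpha\,ds=\int_\Gamma\bar\chi\,dZ$ is, up to sign, the integral over $\Omega$ of the Jacobian of $(\bar\chi,Z)$. Hence
$$\|\sin\alpha\|_-^2\le\mathcal D(Z)\le\int_{-\infty}^0(h-\varepsilon)\,dx+\frac{W^2}{\sqrt3}.$$
On the elastica $dx=d\kappa_0$, so an integration by parts shows that the integral tends to $\sqrt2\,W_0-1$. Thus $\sigma_1$ exists and obeys the lower bound in Theorem 1.

Write $\mathcal A_\pi=-S-B$ with $B\eta=(v\eta)_s$. By (12) and (E3), $\|B(S+C)^{-1/2}\|\lesssim\ell$. On the circle $|\sigma-\sigma_1|=C'\ell$, with $C'$ large, this gives $\|B(\sigma+S)^{-1}\|\le1/2$. The Riesz projection of $-S-\tau B$ for this circle therefore has rank one for all $0\le\tau\le1$.

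We obtain an eigenvalue $\sigma_*=\sigma_1+O(\ell)$. It is real because the operator is real. Its eigenfunction lies in $H^4$ by ellipticity, and so in the weighted space. ∎

## V. Generalization to $n$ fingers

General perturbations also change the thickness of the films, and (12) does not control that component. We show that the junction between film and elastica imposes the condition $a(L)=0$ in the limit.

### A. Normalization

Take a sequence $\varepsilon\to0$ and nontrivial solutions $(\eta,\gamma)$ of
$$(\sigma-\mathcal A_q)\eta=\gamma\sin\alpha,\qquad \operatorname{Re}\sigma\ge0,\quad|\sigma|\le R. \tag{18}$$
Here $\gamma=0$ unless $q=0$. We may assume that $\sigma$ and $q$ converge.

Let $\psi$ be the harmonic conjugate of $p^a$ that vanishes on the midline. Put $J=va-\psi$ on $\Gamma$. Since $\psi_s=\partial_\nu p^a$,
$$J_s=-\sigma a+\gamma\sin\alpha. \tag{19}$$
On $x\le x_1$ define
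$$w=h^{1/6}\big(1+e^{(x_\varepsilon-x)/4\ell}\big),\qquad Q=\frac{|a|+\rho|a_s|+\rho^2|a_{ss}|+|J|}{w}.$$
By Lemma 2 we may normalize the solutions so that
$$\sup_{x\ge x_2}|\eta|+\sup_{x\ge x_2}|p|+\sup_{x\le x_1}Q+\mathcal D(p^b)^{1/2}+|\gamma|=1. \tag{20}$$

### B. The junction

**Lemma 4.** *Along a subsequence, $(\eta,p,\gamma)$ converges smoothly away from the points $s=\pm L$. The limit solves (18) on the elastica, with $v=0$. With $r=L-s$, it satisfies*
$$a=O(r),\qquad a_s=O(1),\qquad p^a=O(r^{-1/2}),\qquad \nabla p^a=O(r^{-3/2}). \tag{21}$$
*If the limit is zero, then $\mathcal D(p^b)\to1$.*

*Proof.* *Step 1: a local equation.* Put $F=va-J$. By (8), (19) and (20),
$$|F|\lesssim w,\qquad |F'|\lesssim w/\rho,\qquad |F''|\lesssim w/(\rho h).$$
Apply Lemma 1 to $u=\psi-FY/h$ with $m=h^{2/3}w\asymp hw/\rho$. The bound at $x_1$ follows from (20) and local elliptic estimates. We get $|\nabla u|\lesssim w/\rho$. Since $p^a_s=-\partial_\nu\psi$ and $p^a=Ha$, for $x\le x_2$ we have
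$$a_{sss}=\frac{J-va}{h}+O(w/\rho),\qquad |\nabla p^a|\lesssim\frac{|J-va|}{h}+\frac w\rho . \tag{22}$$

Equations (13), (20) and (22) bound the solutions on compact sets away from $s=\pm L$. Ellipticity then gives a convergent subsequence.

In the limit $w\asymp r^{1/2}$, so $|a|+|J|\lesssim r^{1/2}$. Equation (19) improves this to $J=O(r^{3/2})$. Now (22) gives the bounds on $p^a$ in (21), and $H_0a=p^a$ gives those on $a$.

*Step 2: $Q$ cannot concentrate where $\rho\to0$.* Suppose that $Q\ge c>0$ at points $s_i$ with $\rho(s_i)\to0$. Rescale lengths by $\rho(s_i)$, and divide $a$ and $J$ by $w(s_i)$. By (22), a subsequence of $a$ converges in $C^2_{\rm loc}$. By (19), $J$ converges to a constant. The limit pair is nonzero, and the error term in (22) disappears. There are three cases.

(i) $(s_\varepsilon-s_i)/\ell\to+\infty$. Let $\tau>0$ be the rescaled distance to $s_\varepsilon$. Then $v\to0$ and $|a|+|J|\lesssim\tau^{1/2}$ for all $\tau>0$. So $J=0$, and $a$ is a quadratic polynomial bounded by $C\tau^{1/2}$. Hence $a=0$.

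(ii) $(s_\varepsilon-s_i)/\ell\to-\infty$. In the variable $\xi=(s_i-s)/\ell$, the limit satisfies $a'''=a-J$ and $|a|+|J|\lesssim e^{-\xi/4}$ on $\mathbb R$. So $J=0$. The exponents $1$ and $(-1\pm i\sqrt3)/2$ are incompatible with this bound, so $a=0$.

(iii) $(s_\varepsilon-s_i)/\ell$ stays bounded. Put $\xi=(s_\varepsilon-s)/\ell$. By (1) and (4)–(7), a subsequence of $h/\varepsilon$ converges to a solution of
$$f'''=1-1/f,\qquad f'>0,\quad f''>0 .$$
At $-\infty$ the functions $f-1$, $f'$ and $f''$ decay exponentially, and at $+\infty$ we have $f\asymp\xi^3$. The limit of (22) is
$$a'''=a/f^2-J/f,$$
with $|a|\lesssim e^{|\xi|/4}$ at $-\infty$ and $|a|\lesssim\xi^{1/2}$ at $+\infty$.

Differentiation shows that $f'$ solves this equation with $J=0$. For any $\xi_0$, the function $3f-(\xi-\xi_0)f'$ solves it with $J=3$. By Levinson's theorem [15], every homogeneous solution other than a multiple of $f'$ grows like $e^{|\xi|/2}$ at $-\infty$. So $a$ is a combination of these two functions.

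Now $(f'-f''^2/2)'=f''/f$. Choosing $\xi_0$ so that $f''=\xi-\xi_0+O(\xi^{-2})$ at $+\infty$, we find
$$f'=\tfrac12(\xi-\xi_0)^2+c_0+O(\xi^{-1}),\qquad c_0=\int_{\mathbb R}\frac{f''}{f}\,d\xi>0 .$$
It follows that $3f-(\xi-\xi_0)f'\sim2c_0\xi$. One solution grows quadratically and the other linearly, so no nonzero combination is $O(\xi^{1/2})$. Hence $a=J=0$.

Each case is a contradiction.

*Step 3.* If the limit is zero, local convergence and Step 2 give $\sup Q\to0$. The first two terms of (20) also tend to zero, by the maximum principle ahead of the fingers. Only $\mathcal D(p^b)$ remains. ∎

### C. The energy identity

Let $\theta(x)$ be a cutoff equal to $0$ for $r\le\delta$, including the whole film behind the junction, and to $1$ for $r\ge2\delta$. Take $|\theta'|\lesssim1/\delta$. Test (18) with $\theta p^a+p^b$ and integrate by parts.

The terms on the axes cancel by the Bloch condition. The terms at the tip cancel because $a\bar a_s+b\bar b_s=0$ there. By (21) and $h\asymp r^3$, the terms containing $\theta'$ are $O(\delta)$ in the limit. The term $\int\theta(va)_s\overline{p^a}$ tends to zero. For $\gamma=0$ we obtain
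$$\sigma\hat E+\hat{\mathcal D}+T=o(1), \tag{23}$$
where $T=\int(vb)_s\overline{p^b}$ and
$$\hat E=E(b)+\int\theta(|a_s|^2-P|a|^2),\qquad \hat{\mathcal D}=\mathcal D(p^b)+\int_\Omega\theta|\nabla p^a|^2 .$$
Here $o(1)$ refers to the limit $\varepsilon\to0$ followed by $\delta\to0$.

When $b=0$, we also have $a\bar a_s=0$ at the tip. The same computation, now allowing $\gamma\ne0$ and using $H_0\sin\alpha_0=-1$, gives for the limit solution
$$\sigma E_0(a)+\mathcal D(p^a)=-\gamma\int_0^L\bar a . \tag{24}$$

### D. Perturbations that break the periodicity

Let $q\in[2\pi/n,2\pi-2\pi/n]$. We first show that for small $\varepsilon$ no eigenvalue lies on the boundary of the half-disc. Otherwise there is a sequence as in (18), and one of two cases occurs.

*The imaginary segment.* The real part of (23), together with (14), gives $\hat{\mathcal D}+G=o(1)$. So the limit $p$ is constant, and the Bloch condition makes it zero. By (15), $b(0)\to0$, and hence $\eta(0)=0$ in the limit.

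Thus $H_0\eta=0$ and $\eta=A\cos\alpha_0$ for a constant $A$. But $a(L)=A(1-e^{iq})/2$ vanishes by (21), so $A=0$. The limit is zero and $\mathcal D(p^b)\to0$, contradicting Lemma 4.

*The arc $|\sigma|=R$.* Test the equations for $a$ and $b$ with an extension of $j$ supported away from the axis and midline. This gives
$$\Big|\int ja\Big|+\Big|\int jb\Big|\le C\hat{\mathcal D}^{1/2}/R+o(1),$$
with $C$ independent of $R$ and $n$. By (E3) and its counterpart for $E_0$, we can write $\hat E=E_+-E_-$ with
$$E_+\ge c\|b\|_*^2,\qquad 0\le E_-\le C\hat{\mathcal D}/R^2+o(1).$$
Since $\operatorname{Re}\sigma\ge0$, we have $|\sigma E_++\hat{\mathcal D}|\ge(RE_++\hat{\mathcal D})/\sqrt2$. Equations (23) and (12) then give
$$RE_++\hat{\mathcal D}\le C\hat{\mathcal D}/R+C\ell\big(\|b\|_*^2+\hat{\mathcal D}\big)+o(1).$$
For $R\ge R_0$ this forces $\hat{\mathcal D}=o(1)$. In the limit $p=0$ and $\sigma\eta=\partial_\nu p=0$, again contradicting Lemma 4.

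By Lemma 2(a), the total multiplicity inside the half-disc is therefore independent of $q$. We compute it at $q=\pi$.

Even $\eta$ contribute exactly one eigenvalue by Theorem 1, since $\sigma_*$ is uniformly bounded. Odd $\eta$ have $b=0$ and $a(0)=0$. A sequence of odd eigenfunctions would have a nonzero limit by Lemma 4. Since $a(L)=0$, (E1) gives $E_0(a)>0$. Then (24) forces $\sigma=0$ and $p=0$. This implies $E_0(a)=0$, a contradiction.

The multiplicity is thus one. The antilinear map $\eta(s)\mapsto\overline{\eta(-s)}$ commutes with $\mathcal A_q$, so the eigenvalue is real. This proves part 2 of Theorem 2.

### E. Perturbations that preserve the periodicity

Let $q=0$. We must show that if $(\sigma-\mathcal A_0)\eta$ is a translation, then $\eta$ is a translation. This excludes nonzero eigenvalues, additional zero modes and Jordan chains at once. Subtracting a translation, we may assume $\eta(0)=\eta_s(0)=0$. We treat even and odd $\eta$ separately.

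*Even $\eta$.* Here $b=0$ and (18) holds. If nontrivial solutions existed along a sequence $\varepsilon\to0$, Lemma 4 would give a nonzero limit. Testing with $\theta$ and using (21) gives
$$\sigma\int_0^La=\gamma W_0 .$$

If $\sigma\ne0$, the function $\tilde a=a-(\gamma/\sigma)\sin\alpha_0$ has mean zero, and (24) becomes $\sigma E_0(\tilde a)+\mathcal D(p)=0$. By (E2), $\tilde a=0$. Then $a(0)=0$ gives $\gamma=0$ and $a=0$.

If $\sigma=0$, then $\gamma=0$, and (24) shows that $p$ is constant. The Wronskian identity (16), with $v=0$, becomes
$$\cos^2\!\alpha_0\,\Big(\frac a{\cos\alpha_0}\Big)_s=-p\int_0^s\cos\alpha_0 .$$
The quotient $a/\cos\alpha_0$ vanishes at both ends. So $p=0$ and $a=0$. In both cases the limit is zero, a contradiction.

*Odd $\eta$.* Here $a=0$, the right side is $\gamma\cos\alpha$, and $M^2=\mathcal D(p)$. Testing with $p$ and using (3), (9) and (13) gives
$$\sigma E(b)+M^2+T=-\gamma\bar\beta+O(\ell|\gamma|M),$$
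where the first term is absent when $\sigma=0$.

If $\sigma=0$, the equation far along the film gives $\beta=\gamma$. By (14),
$$M^2+\tfrac12|\gamma|^2\lesssim\ell\,(M^2+|\gamma|M),$$
so $M=\gamma=0$.

If $\sigma\ne0$, then $\beta=0$, and testing with an extension of $j$ gives $|\gamma|\lesssim M$. By (E1), (10) and (13), $E(b)\ge-o(1)M^2$. Taking real parts and using (14) gives $M^2\le o(1)M^2$. Again $M=\gamma=0$.

This completes the proof of Theorem 2. ∎

## VI. Dynamical solvability: comparison with zero surface tension

A short calculation shows what surface tension selects. Take the classical finger of any width, with speed one and no surface tension. Then $v=\cos\alpha$, and $H$ is multiplication by $-\sin\alpha$.

For $0\le\sigma<\pi/2W$, let $\chi$ be harmonic in $\Omega$ and bounded in the film, with $\chi=0$ on $\Gamma$, $\chi_y=0$ on the axis and $\chi=e^{\sigma x}$ on the midline. Ahead of the finger, require $\chi-e^{\sigma x}\cos\sigma y/\cos\sigma W\to0$. Put
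$$\eta=\partial_\nu\chi,\qquad p=\sigma\chi-\chi_x .$$
Then $p$ vanishes on the midline and decays ahead. On $\Gamma$ we have $p=-\eta\sin\alpha$, and the Cauchy–Riemann equations give
$$\partial_\nu p=\sigma\eta+(\chi_y)_s=\sigma\eta+(v\eta)_s .$$

So every such $\sigma$ is an eigenvalue of the competition sector. The mode with $\sigma=0$ shifts the film sideways, and is the marginal direction leading to the unequal fingers of Ref. [1]. For wide fingers with surface tension, Theorem 1 shows that this continuum is replaced by one positive growth rate.

## VII. Summary and conclusions

For wide fingers, we have proved the two local assertions of the DSS. Multifinger fixed points have no zero modes other than translations, and each Bloch sector that breaks their periodicity contains an unstable direction. For two-finger competition we have also proved a spectral gap. In dimensional terms, the limiting growth rate is at least $1.17\,U/W$, where $U$ is the finger speed and $2W$ the spacing.

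Three limitations remain.

- The surface tension per finger is large. In the normalization of Ref. [1], $d_0=\pi^2/(\lambda n^2W^2)$, which tends to about $13.75/n^2$. The limit $d_0\to0$ at fixed $n$ is not covered.
- Outside the competition sector, we have not excluded additional eigenvalues in the closed right half-plane whose modulus diverges as $\varepsilon\to0$.
- The results concern the linearized flow. The global connections between fixed points proposed in Ref. [1] are not constructed here.
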